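\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Diff{\operatorname{Diff}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Dimension of the second Lagrange spectra]
{On the dimension of dynamical and second Lagrange spectra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second Lagrange spectra $L_2$ and $L_2^*$ measure how well irrational
numbers are approximated once their convergents are discarded. Cheng, Erazo,
Moreira and Vasconcelos showed that $HD(L_2\cap(-\infty,t))$ is continuous in
$t$, while $HD(L_2^*\cap(-\infty,t))$ jumps from $0$ to $1$. The first fact
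comes from their continuity theorem for the spectra of a conservative horseshoe
whose height function is a maximum of finitely many smooth functions.

We prove these three results from textbook facts alone. The main observation is
that a typical orbit of an ergodic measure of positive entropy approaches its
maximal height only subexponentially fast. We use neither the theorem of Lima,
Moreira and Villamil nor the scale recurrence lemma. The jump for $L_2^*$ is
obtained from an explicit system of nested intervals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Classical spectra}

Let $\alpha=[a_0;a_1,a_2,\dots]$ be irrational, with convergents $p_n/q_n$. Put
$\alpha_n=[a_n;a_{n+1},\dots]$ and $\beta_n=[0;a_{n-1},\dots,a_1]$. The finite
values of
\[
k(\alpha)=\limsup_{|p|,|q|\to\infty}|q(q\alpha-p)|^{-1}
=\limsup_{n\to\infty}(\alpha_n+\beta_n)
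\]
form the \emph{Lagrange spectrum} $L$. It starts at $\sqrt5$ (Hurwitz), is
discrete below $3$ (Markov) and contains a half-line (Hall); see \cite{CF}.
Moreira \cite{M1} proved that $HD(L\cap(-\infty,t))$ is continuous in $t$, where
$HD$ stands for Hausdorff dimension.

\subsection{Dynamical spectra}

Let $\Lambda$ be a horseshoe of a diffeomorphism $\varphi$ of a surface $S$, and
let $f:\Lambda\to\R$ be continuous. Set
\[
\ell(x)=\limsup_{n\to+\infty}f(\varphi^n x),\qquad
m(x)=\sup_{n\in\Z}f(\varphi^n x).
\]
The \emph{dynamical Lagrange and Markov spectra} are
$L_{\varphi,f,\Lambda}=\ell(\Lambda)$ and $M_{\varphi,f,\Lambda}=m(\Lambda)$. We
write
\[
L(t)=HD(L_{\varphi,f,\Lambda}\cap(-\infty,t)),\qquad
M(t)=HD(M_{\varphi,f,\Lambda}\cap(-\infty,t)).
\]
Fix a Markov partition $\{R_a\}$, and let $\pi^s_a,\pi^u_a$ be the projections of
$R_a$ along the stable and unstable foliations. With
$\Lambda_t=\{x\in\Lambda:m(x)\le t\}$, put
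\[
K^u_t=\bigcup_a\pi^s_a(\Lambda_t\cap R_a),\qquad
K^s_t=\bigcup_a\pi^u_a(\Lambda_t\cap R_a),
\]
and let $d_u(t)$, $d_s(t)$ be the Hausdorff dimensions of these two sets.

Denote by $\Diff^2_\omega(S)$ the space of $C^2$ diffeomorphisms that preserve an
area form $\omega$. Moreira's theorem was extended to generic conservative
horseshoes and generic smooth $f$ by Cerqueira, Matheus and Moreira \cite{CMM}
when $HD(\Lambda)<1$, and by Lima, Moreira and Villamil \cite{LMV} in general.

\subsection{Second Lagrange spectra}

Moshchevitin \cite{Mos} introduced two variants of $k(\alpha)$. One obtains
$k_2(\alpha)$ by omitting the pairs $(p,q)=\pm(p_n,q_n)$ from the first upper
limit above, and $k_2^*(\alpha)$ by omitting every pair for which $p/q$ is a
convergent. The sets of their finite values are the \emph{second Lagrange spectra}
$L_2$ and $L_2^*$. The discrete part of $L_2$ is described in
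\cite{Mos,Sem,Gay}. Put
\[
d_2(t)=HD(L_2\cap(-\infty,t)),\qquad d_2^*(t)=HD(L_2^*\cap(-\infty,t)).
\]
The height functions behind these spectra are maxima of several smooth functions.
This led Cheng, Erazo, Moreira and Vasconcelos \cite{CEMV} to the following
results, of which we give new proofs.

\begin{theorem}\label{thm:main}
Let $\Lambda_0$ be a horseshoe of $\varphi_0\in\Diff^2_\omega(S)$, and let
$\mathcal U\subset\Diff^2_\omega(S)$ be a small neighbourhood of $\varphi_0$ on
which $\Lambda_0$ has a continuation $\Lambda=\Lambda(\varphi)$. For each
$\varphi$ in a residual subset $\tilde{\mathcal U}$ of $\mathcal U$ and each
$r\ge2$, there is a residual set
$\tilde{\mathcal R}_{\varphi,\Lambda}\subset C^r(S,\R)$ with the following
property. If $f=\max\{f_1,\dots,f_N\}$ with all
$f_i\in\tilde{\mathcal R}_{\varphi,\Lambda}$, then $d_u$ and $d_s$ are equal and
continuous, and for every $t$
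\[
HD(\Lambda_t)=2d_u(t),\qquad L(t)=M(t)=\min\{1,HD(\Lambda_t)\}.
\]
\end{theorem}

\begin{corollary}\label{cor:L2}
The function $d_2$ is continuous and maps $\R$ onto $[0,1]$. For every $t$, the
upper box dimension of $L_2\cap(-\infty,t)$ is $d_2(t)$.
\end{corollary}

\begin{theorem}\label{thm:jump}
We have $d_2^*(t)=0$ for $t\le\frac23$ and $d_2^*(t)=1$ for $t>\frac23$.
\end{theorem}

In \cite{CEMV}, a tower construction reduces Theorem \ref{thm:main} to a variant
of the case $N=1$, which is the theorem of \cite{LMV}. That theorem rests on a
long count of ``critical windows'' in words, on a construction of Moreira and
Roma\~na \cite{MR}, and on Moreira's dimension formula \cite{M2}. The formula in
turn uses the scale recurrence lemma of Moreira and Yoccoz \cite{MY}, and it also
enters the proof of Theorem \ref{thm:jump} in \cite{CEMV}. We assume none of these
results.

Our argument starts from an ergodic measure on $\Lambda_t$ of almost maximal
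dimension. Positive entropy puts points of the support on both sides of a typical
point, along its stable and its unstable manifold. Each $f_i$ increases in one of
these four directions. Hence typical orbits stay far enough below the maximal
height that we can cut and glue them without reaching it. The number $N$ plays no
role.

Several ideas are borrowed. Trapping a point between two others is the idea of the
``good positions'' of \cite{M1,CMM}. Slow approach to a hole appears as a condition
on measures in \cite{DWY}, and gluing returning orbit segments follows Katok
\cite{Kat}. Lagrange values are produced by repeating a marked word, as in
\cite{M1,MR}. Lemma \ref{lem:proj} is a version of the dimension formulas of
\cite{M2,PS,HS}. Its proof combines Kaufman's estimate \cite{Kau}, the entropy
averages of Hochman and Shmerkin \cite{HS} in the form used by Orponen \cite{Orp},
and a tree construction as in \cite{PS}. For Theorem \ref{thm:jump} we use the
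pattern $1,1,c$ of partial quotients from \cite{Mos}, and sums of two continued
fractions of the shape found in \cite{CEMV}. Choosing the partial quotients of two
summands alternately is an idea of Shulga \cite{Shu}; see also \cite{GN}.

\subsection{Structure of the paper}

Section \ref{sec:dyn} proves Theorem \ref{thm:main} under explicit hypotheses, and
then checks that they are generic. Section \ref{ss:formulas} derives formulas for
$k_2$ and $k_2^*$, and Section \ref{ss:L2} proves Corollary \ref{cor:L2}. Sections
\ref{ss:jump} and \ref{ss:sums} prove Theorem \ref{thm:jump}; they are independent
of Section \ref{sec:dyn}.

\section{Continuity of dimension for maxima of smooth functions}\label{sec:dyn}

\subsection{Notation and explicit hypotheses}

Here $\varphi$ is $C^2$ and conservative, and $f=\max_i f_i$ with $f_1,\dots,f_N$
of class $C^1$. These maps need only be defined near $\Lambda$. We write
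$A\asymp A'$ if $A/A'$ lies between two positive constants.

We recall the standard description of a horseshoe \cite[Chapter 4 and
Appendices]{PT}. The Markov partition identifies $\Lambda$ with a subshift of
finite type, and we write $x=(x_i)_{i\in\Z}$. Fix an adapted metric and let
$\chi=\log\|D\varphi|_{E^u}\|>0$. For an admissible word $w$ of length $n$, put
\[
[w]=\{x:x_0\dots x_{n-1}=w\},\qquad
\|w\|=\max_{x\in[w]}\exp\Big(-\sum_{k=0}^{n-1}\chi(\varphi^kx)\Big).
\]
There is $\theta\in(0,1)$ for which the following hold.

\begin{enumerate}
\item[(H1)] Points whose sequences agree for $|i|\le k$ are at distance
$O(\theta^k)$, and $\|w\|\le\theta^n$. The exponential above is $\asymp\|w\|$ on
all of $[w]$. Also $\|ww'\|\le\|w\|\|w'\|$, and the two sides are comparable.

\item[(H2)] The projections give a $C^1$ chart $(u,v):R_a\to I^u_a\times I^s_a$,
whose coordinate directions at points of $\Lambda$ are $E^u$ and $E^s$. If $w$
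starts with $a$ and is followed by the letter $a'$, there are $C^{1+\varepsilon}$
contractions $\gamma^u_w:I^u_{a'}\to I^u_a$ and $\gamma^s_w:I^s_a\to I^s_{a'}$ with
\[
u(x)=\gamma^u_w(u(\varphi^nx)),\qquad v(\varphi^nx)=\gamma^s_w(v(x))
\qquad(x\in[wa']).
\]
Both derivatives have modulus $\asymp\|w\|$, and the logarithms of these moduli are
H\"older uniformly in $w$. The size estimate for $\gamma^s_w$ uses that $\varphi$
preserves area.
\end{enumerate}

A \emph{block family} is a set $B$ of at least two words of equal length, all of
which start with one letter $a$ and can be followed by $a$. Let $\Lambda(B)$ be the
compact invariant set of all shifts of bi-infinite concatenations of blocks. In the
chart of $R_a$, the concatenations with a block starting at position $0$ form the
product $K^u(B)\times K^s(B)$ of the regular Cantor sets generated by
$\{\gamma^u_b\}_{b\in B}$ and $\{\gamma^s_b\}_{b\in B}$. We need two standard facts
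about such a Cantor set $K$, with generators $\gamma_b$
\cite[Chapters 4 and 5]{Fal}.

\begin{enumerate}
\item[(H3)] If $\sum_b\inf|\gamma_b'|^\sigma\ge1$, then $HD(K)\ge\sigma$. Moreover,
$K$ carries a probability measure giving mass $\asymp r^{HD(K)}$ to each ball of
radius $r\le1$ centred in $K$.
\end{enumerate}

For a finite concatenation $w$ of blocks, of length $n$, let $\kappa(w)$ be the
modulus of the stable eigenvalue of $D\varphi^n$ at the periodic point
$\dots www\dots$. As $\varphi$ is conservative, $\gamma^u_w$ and $\gamma^s_w$ both
have derivative $\pm\kappa(w)$ at their fixed points. Our hypotheses are these.

\begin{enumerate}
\item[(G1)] No $f_i$ has a critical point in $\Lambda$.
\item[(G2)] At each point of $\Lambda$ whose sequence is eventually periodic in both
directions, every $Df_i$ is nonzero on $E^u$ and on $E^s$.
\item[(G3)] Every block family has finite concatenations $w,w'$ for which
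$\log\kappa(w)/\log\kappa(w')$ is irrational.
\end{enumerate}

\begin{theorem}\label{thm:explicit}
Under \textup{(G1)}, the functions $d_u$ and $d_s$ are equal and continuous, and
$HD(\Lambda_t)=2d_u(t)$. Under \textup{(G1)--(G3)}, the sets
$L_{\varphi,f,\Lambda}\cap(-\infty,t)$ and $M_{\varphi,f,\Lambda}\cap(-\infty,t)$
have Hausdorff and upper box dimension $\min\{1,HD(\Lambda_t)\}$.
\end{theorem}

\subsection{Upper bounds}

Let $Z_n(t,\sigma)$ be the sum of $\|w\|^\sigma$ over the words of length $n$ that
occur in $\Lambda_t$. Define the nondecreasing function
\[
D(t)=\inf\{\sigma>0: Z_n(t,\sigma)<1\text{ for some }n\}.
\]

\begin{lemma}\label{lem:upper}
The function $D$ is right-continuous. The upper box dimensions of $K^u_t$ and
$K^s_t$ are at most $D(t)$, and that of $\Lambda_t$ is at most $2D(t)$.
\end{lemma}

\begin{proof}
Let $\sigma>D(t)$ and choose $n$ with $Z_n(t,\sigma)<1$. By compactness,
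$\Lambda_{t'}$ and $\Lambda_t$ have the same words of length $n$ when $t'>t$ is
close to $t$. Then $D(t')\le\sigma$, which gives right-continuity.

Since $Z_{j+k}\le Z_jZ_k$, the series $\sum_kZ_k(t,\sigma)$ converges. So only
$O(r^{-\sigma})$ words occurring in $\Lambda_t$ have $\|w\|\asymp r$. By (H1), for
small $r$ each $x\in\Lambda_t$ has a word $x_0\dots x_j$ and a word
$x_{-k}\dots x_{-1}$ of this kind. By (H2), the sets $K^u_t$ and $K^s_t$ are
therefore covered by $O(r^{-\sigma})$ intervals of length $O(r)$. In the charts,
$\Lambda_t$ lies in their product.
\end{proof}

\subsection{Typical orbits approach the maximal height slowly}

\begin{lemma}\label{lem:slow}
Assume \textup{(G1)}. Let $\mu$ be an ergodic measure on $\Lambda$ with entropy
$h(\mu)>0$, let $X$ be its support, and let $\tau=\max_Xf$. Then
\[
\inf_{n\in\Z}\ \theta^{-|n|}\big(\tau-f(\varphi^nx)\big)>0
\qquad\text{for $\mu$-almost every }x.
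\]
\end{lemma}

\begin{proof}
Let $W^u(x)$ and $W^s(x)$ be the closed unstable and stable arcs of a small radius
$\varepsilon$ centred at $x\in X$. Let $r^u(x)$ be the largest $r\ge0$ such that
each of the two halves of $W^u(x)$ contains a point of $X$ at arclength distance at
least $r$ from $x$. Define $r^s(x)$ likewise. Both functions are upper
semicontinuous, hence measurable.

By (G1) and compactness, if $\varepsilon$ is small, there is $c>0$ such that each
$f_i$ has derivative of modulus at least $c$ along all of $W^u(x)$ or along all of
$W^s(x)$. Move along that arc in the direction in which $f_i$ increases. Since
$f_i\le\tau$ on $X$, we get $\tau-f_i(x)\ge c\min\{r^u(x),r^s(x)\}$. This holds for
every $i$, so
\begin{equation}\label{eq:margin}
\tau-f(x)\ge c\min\{r^u(x),r^s(x)\}\qquad(x\in X).
\end{equation}

We claim that $\mu\{r^u>0\}>0$. Take $k$ so large that points with the same
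$(x_i)_{i\le k}$ lie on an unstable arc of length less than $\varepsilon$. Among any
three such points of $X$, the middle one has $r^u>0$. If $r^u=0$ almost everywhere,
the conditional measures of $\mu$ given $(x_i)_{i\le k}$ are thus carried by at most
two points. Then
\[
n\,h(\mu)=H_\mu\big(x_{k+1},\dots,x_{k+n}\mid(x_i)_{i\le k}\big)\le\log2
\]
for all $n$, which contradicts $h(\mu)>0$.

Choose $\eta>0$ with $\mu\{r^u>\eta\}>0$. For $n\in\Z$, let $n'\ge n$ be the first
time with $r^u(\varphi^{n'}x)>\eta$. By Birkhoff's theorem, for almost every $x$ the
visits to $\{r^u>\eta\}$ have a positive density in each direction of time. Hence
$n'$ is always finite, and $n'-n=o(|n|)$ as $|n|\to\infty$.

The map $\varphi^{-1}$ preserves $X$, sends $W^u(y)$ into $W^u(\varphi^{-1}y)$, and
multiplies lengths by at least some $c_1\in(0,1)$. So
$r^u(\varphi^{-1}y)\ge c_1r^u(y)$, and
\[
r^u(\varphi^nx)\ge\eta\,c_1^{\,n'-n}=e^{-o(|n|)}.
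\]
Reversing time gives the same bound for $r^s$. Now apply \eqref{eq:margin}.
\end{proof}

\subsection{Approximation from inside}

\begin{lemma}\label{lem:inside}
Assume \textup{(G1)} and let $0<\sigma<D(t)$. There are a block family $B$, a word
$w$ starting with the same letter as the blocks, and $\delta>0$, such that:
\begin{enumerate}
\item[(i)] $HD(K^u(B))\ge\sigma$ and $HD(K^s(B))\ge\sigma$;
\item[(ii)] every sequence $z=\dots b_{-2}b_{-1}\,w\,b_1b_2\dots$ with $b_j\in B$ is
admissible and satisfies $\max_{\Lambda(B)}f+\delta\le m(z)<t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma<\sigma'<D(t)$ we have $Z_n(t,\sigma')\ge1$, and so
$Z_n(t,\sigma)\ge\theta^{-(\sigma'-\sigma)n}$, for all $n$. Thus $-\sigma\chi$ has
positive pressure on $\Lambda_t$. The variational principle \cite[Chapter 9]{Wal}
gives an ergodic measure $\mu$ on $\Lambda_t$ with
\begin{equation}\label{eq:entropy}
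h(\mu)>\sigma\int\chi\,d\mu>0.
\end{equation}
Let $\tau\le t$ be the maximum of $f$ on its support. By Lemma \ref{lem:slow}, there
are $c>0$ and a set $A$ with $\mu(A)>0$ such that
\begin{equation}\label{eq:A}
\tau-f(\varphi^kx)\ge c\,\theta^{|k|}\qquad(x\in A,\ k\in\Z).
\end{equation}
Since $f$ is Lipschitz, we can choose $p\ge1$ so that, for all $j\ge0$,
$|f(x)-f(y)|\le\frac c2\theta^j$ whenever $x_i=y_i$ for $|i|\le p+j$. Shrinking $A$,
we may assume that all its points have the same word $x_{-p}\dots x_p$.

Call $x_0\dots x_{n-1}$ a \emph{return word} if $n>p$ and both $x$ and $\varphi^nx$
lie in $A$. All return words have the same first $p+1$ letters and the same last $p$
letters. Let $y$ be a bi-infinite concatenation of return words, with
$x_0\dots x_{n-1}$ at positions $0,\dots,n-1$. Then $y$ agrees with $x$ on
$[-p,n+p]$. In particular, all such concatenations are admissible. For $0\le k<n$,
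inequality \eqref{eq:A} at $x$ and at $\varphi^nx$ gives
\begin{equation}\label{eq:shadow}
|f(\varphi^ky)-f(\varphi^kx)|\le\frac c2\,\theta^{\min\{k,n-k\}}
\le\frac12\big(\tau-f(\varphi^kx)\big).
\end{equation}
Hence $f(\varphi^ky)\le\tau-\frac c2\theta^n$. So $m(y)<\tau$ whenever $y$ is a
concatenation of return words of bounded length.

Let $B_n$ be the set of return words of length $n$. By \eqref{eq:entropy} and the
theorems of Birkhoff and Shannon--McMillan--Breiman, there is $\eta>0$ such that
\[
\mu[x_0\dots x_{n-1}]\le e^{-\eta n}\|x_0\dots x_{n-1}\|^\sigma
\]
outside a set of points $x$ whose measure tends to $0$. By ergodicity,
$\mu(A\cap\varphi^{-n}A)\ge\mu(A)^2/2$ for infinitely many $n$. For large such $n$,
\[
\sum_{b\in B_n}\|b\|^\sigma\ge e^{\eta n}\mu(A)^2/4 .
\]
By (H2) and (H3), we can therefore fix $n$ so that $B=B_n$ is a block family
satisfying (i).

Write $\max_{\Lambda(B)}f=\tau-2\delta$, where $\delta>0$. The open set
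$\{f>\tau-\frac23\delta\}$ meets the support of $\mu$. So almost every $x\in A$ visits
it at some time $k\ge0$, and returns to $A$ at a time greater than $\max\{k,p\}$. Let
$w$ be the resulting return word. By \eqref{eq:shadow}, any concatenation $z$ of
return words that uses $w$ has $m(z)\ge\tau-\delta$. This proves (ii).
\end{proof}

\subsection{The dimension formula}

\begin{lemma}\label{lem:proj}
Assume \textup{(G3)}. Let $B$ be a block family, $E=K^u(B)\times K^s(B)$ and
$d=HD(K^u(B))+HD(K^s(B))$. If $F$ is $C^1$ near $E$ and both of its partial
derivatives are nonzero at some point of $E$, then $HD(F(E))\ge\min\{1,d\}$.
\end{lemma}

\begin{proof}
Call $\gamma^u_w\times\gamma^s_{w'}$ a \emph{branch} when $w,w'$ are concatenations of
blocks. Branches map $E$ into itself. After composing $F$ with a branch, we may assume
that it is $C^1$ with nonvanishing partial derivatives on the whole rectangle
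$R=I^u_a\times I^s_a$.

Take $w,w'$ as in (G3), and double them so that $\gamma^u_w$ and $\gamma^s_{w'}$ are
increasing. A $C^{1+\varepsilon}$ contracting embedding $\gamma$, with derivative
$\kappa$ at its fixed point $p$, is linearized by the $C^{1+\varepsilon}$
diffeomorphism $\lim_n\kappa^{-n}(\gamma^n-p)$. Changing each coordinate in this way,
we may assume that all the maps $(u,v)\mapsto(\kappa_1^iu,\kappa_2^jv)$ are branches,
where $\kappa_1,\kappa_2\in(0,1)$ and $\log\kappa_1/\log\kappa_2\notin\Q$.

By (H3), $E$ carries a probability $\nu$ giving mass $\asymp r^d$ to balls of radius
$r\le1$ centred in $E$. Fix $0<\sigma<\sigma'<\min\{1,d\}$.

\smallskip
\emph{Step 1. There is $\rho\in(0,1)$ with the following property. For each $n\ge1$,
each of the intervals $J=[1,2]$ and $J=[-2,-1]$ contains a number $\lambda$ such that,
if $G$ is $C^1$ and $|\nabla G-(1,\lambda)|\le\rho$ on $R$, then $G(E)$ contains at
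least $\rho^{-n\sigma}$ points that are $\rho^n$-separated.}

Let $1/\rho$ be a large integer. Implied constants in this step do not depend on
$\rho$, $j$ or $n$. Let $\cD_j$ be the partition of $\R$ into the intervals
$[k\rho^j,(k+1)\rho^j)$. Let $\cQ_j$ be the partition of $E$ into the Voronoi cells of
a maximal $\rho^j$-separated subset. A cell $Q\in\cQ_j$ has diameter at most $2\rho^j$
and mass $\asymp\rho^{jd}$. Let $\nu_Q$ be the normalized restriction of $\nu$ to $Q$,
and let $\pi_\lambda(u,v)=u+\lambda v$.

The set of $\lambda\in J$ with $|\pi_\lambda(x-y)|\le r$ has length
$O(\min\{1,r/|x-y|\})$. As $\sigma'<\min\{1,d\}$, it follows that
\[
\int_J\sum_{I\in\cD_{j+1}}\nu_Q(\pi_\lambda^{-1}I)^2\,d\lambda
=O\bigg(\iint\frac{\rho^{(j+1)\sigma'}}{|x-y|^{\sigma'}}\,d\nu_Q\,d\nu_Q\bigg)
=O(\rho^{\sigma'}).
\]
The Shannon entropy of a probability vector $(p_i)$ is at least $-\log\sum p_i^2$. So
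Jensen's inequality gives
\[
\int_JH(\pi_\lambda\nu_Q,\cD_{j+1})\,d\lambda\ge\sigma'\log(1/\rho)-O(1).
\]
We can therefore choose $\lambda\in J$ with
\[
\sum_{j=0}^{n-1}\sum_{Q\in\cQ_j}\nu(Q)H(\pi_\lambda\nu_Q,\cD_{j+1})
\ge n\big(\sigma'\log(1/\rho)-O(1)\big).
\]
Suppose that $|\nabla G-(1,\lambda)|\le\rho$. On $Q\in\cQ_j$ the function
$G-\pi_\lambda$ varies by at most $2\rho^{j+1}$, and $G(Q)$ meets $O(1)$ intervals of
$\cD_j$. Conditional entropy is concave in the measure, so
\begin{align*}
H(G\nu,\cD_{j+1}\mid\cD_j)
&\ge\sum_{Q\in\cQ_j}\nu(Q)H(G\nu_Q,\cD_{j+1}\mid\cD_j)\\
&\ge\sum_{Q\in\cQ_j}\nu(Q)H(\pi_\lambda\nu_Q,\cD_{j+1})-O(1).
\end{align*}
Summing over $j$ gives $H(G\nu,\cD_n)\ge n(\sigma'\log(1/\rho)-O(1))$. If $\rho$ is
small enough, $G(E)$ thus meets at least $2\rho^{-n\sigma}$ intervals of $\cD_n$. Take
a point in every second one.

\smallskip
\emph{Step 2. Fix this $\rho$. There is $c>0$ such that, for all $n\ge1$, $x\in E$ and
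$r\in(0,1]$, there are at least $\rho^{-n\sigma}$ points of $E$ within $r/2$ of $x$
whose images under $F$ are $cr\rho^n$-separated.}

Implied constants now do not depend on $n$, $x$ or $r$. Choose a branch $\Phi$ such that
$\Phi(R)$ contains $x$ and has sides $\asymp r$ and at most $r/4$. By (H2), the partial
derivatives of $\tilde F=F\circ\Phi$ have modulus $\asymp r$, and the logarithms of
these moduli form an equicontinuous family. Put
$\lambda_0=\partial_v\tilde F(0,0)/\partial_u\tilde F(0,0)$, and take the $\lambda$ of
Step 1 that has the sign of $\lambda_0$. Then $\lambda/\lambda_0\asymp1$. For large
$i,j$, the gradient of
\[
G(u,v)=\frac{\tilde F(\kappa_1^iu,\kappa_2^jv)}{\kappa_1^i\,\partial_u\tilde F(0,0)}
\]
is $(1,\lambda_0\kappa_2^j\kappa_1^{-i})$ on $R$, up to a uniformly small relative
error in each entry. For every $i_0$, the numbers $\kappa_2^j\kappa_1^{-i}$ with
$i,j\ge i_0$ are dense in $(0,\infty)$. Since $\lambda/\lambda_0$ stays in a compact
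subset of $(0,\infty)$, some pair $(i,j)$ from a fixed finite set gives
$|\nabla G-(1,\lambda)|\le\rho$. The denominator of $G$ then has modulus $\asymp r$, and
Step 1 proves the claim.

\smallskip
\emph{Step 3.} Since $F$ is Lipschitz, there is $c_1\in(0,\frac12)$, independent of $n$,
such that the closed balls of $E$ of radius $c_1\rho^nr$ around the points of Step 2
have images at least $cr\rho^n/2$ apart. These balls lie in the ball of radius $r$
around $x$. Start with $r=1$, repeat the construction in each new ball, and divide mass
equally at each stage. This defines a probability on $F(E)$. Its pieces of generation
$k$ have mass at most $\rho^{n\sigma k}$, and their mutual distances are at least a
constant times $(c_1\rho^n)^k$. The mass distribution principle gives
\[
HD(F(E))\ge\frac{n\sigma\log(1/\rho)}{n\log(1/\rho)+\log(1/c_1)}.
\]
Let $n\to\infty$, and then $\sigma\to\min\{1,d\}$.
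\end{proof}

\subsection{Proofs of the continuity theorems}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Taking limit points of orbits shows that
\[
L_{\varphi,f,\Lambda}\cap(-\infty,t)\subset M_{\varphi,f,\Lambda}\cap(-\infty,t)
\subset f(\Lambda_t).
\]
As $f$ is Lipschitz, Lemma \ref{lem:upper} bounds the upper box dimensions of these sets
by $\min\{1,2D(t)\}$. It remains to prove that all our upper bounds are attained and
that $D$ is left-continuous at $t$. This is clear if $D(t)=0$. Otherwise let
$0<\sigma<D(t)$, take $B,w,\delta$ from Lemma \ref{lem:inside}, and put
$t'=\max_{\Lambda(B)}f<t$.

Since $\Lambda(B)\subset\Lambda_{t'}$, we have $d_u(t'),d_s(t')\ge\sigma$ and
$HD(\Lambda_{t'})\ge2\sigma$. In particular $D(t')\ge\sigma$. All these functions are
nondecreasing. Letting $\sigma\to D(t)$, we see that $D$ is left-continuous, that
$d_u(t)=d_s(t)=D(t)$, and that $HD(\Lambda_t)=2D(t)$.

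Now assume (G2) and (G3) too. It suffices to show that $L(t)\ge\min\{1,2\sigma\}$. Let
$P$ be the set of sequences $z=\dots b_{-1}wb_1\dots$ of Lemma \ref{lem:inside}, with $w$
starting at position $0$. Given $z\in P$, take $y\in\Lambda$ with future $w_1w_2w_3\dots$,
where $w_j=b_{-j}\dots b_{-1}wb_1\dots b_j$. The $\omega$-limit set of $y$ consists of the
orbit of $z$ and a subset of $\Lambda(B)$. As $m(z)>t'$, we get $\ell(y)=m(z)$. Thus
\[
m(P)\subset L_{\varphi,f,\Lambda}\cap(-\infty,t).
\]

For large $|k|$ the set $\varphi^k(P)$ is so close to $\Lambda(B)$ that $f<t'+\delta/2$ on
it. So on $P$ the function $m$ is the maximum of finitely many functions
$f_i\circ\varphi^k$. The corresponding closed sets $\{m=f_i\circ\varphi^k\}$ cover $P$, and
one of them has nonempty interior in $P$. Hence $m=f_i\circ\varphi^k$, with fixed $i$ and
$k$, on a set $P'\subset P$ obtained by prescribing a central word
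$w'=b_{-j}\dots w\dots b_j$.

Shift $P'$ so that $w'$ starts at position $0$. In the chart of $R_a$ it becomes
$\gamma^u_{w'}(K^u(B))\times K^s(B)$. Therefore $m(P')=F(K^u(B)\times K^s(B))$, where $F$ is
the composition of $\gamma^u_{w'}\times\mathrm{id}$, the inverse chart, an iterate of
$\varphi$, and $f_i$. Since $D\varphi$ preserves $E^u$ and $E^s$, condition (G2) shows that
both partial derivatives of $F$ are nonzero at any point with periodic tails. Lemma
\ref{lem:proj} gives $HD(m(P'))\ge\min\{1,2\sigma\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check that (G1)--(G3) are generic. Condition (G1) is open. It is dense because Morse
functions are dense, and a diffeomorphism close to the identity moves their critical points
off the nowhere dense compact set $\Lambda$. Condition (G2) imposes an open and dense
condition at each of countably many points. So the functions satisfying both form a
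residual set $\tilde{\mathcal R}_{\varphi,\Lambda}$.

Fix two distinct periodic orbits of $\Lambda_0$ and $q\in\Q$. Let $\kappa,\kappa'$ be the
moduli of the stable eigenvalues of their continuations. The condition
$\log\kappa\ne q\log\kappa'$ is open in $\mathcal U$. To see that it is dense, take Darboux
coordinates $(u,v)$ centred at a point of the first orbit, with axes tangent to $E^u$ and
$E^s$. Take a Hamiltonian equal to $uv$ near this point, whose support is a small disc
avoiding all other points of the two orbits. Composing $\varphi$ with its time-$\varepsilon$
map keeps both orbits, multiplies $\kappa$ by $e^{\pm\varepsilon}$, and leaves $\kappa'$
unchanged.

Let $\tilde{\mathcal U}$ be the intersection of these countably many open dense sets. The
concatenations of a block family give infinitely many periodic orbits, so (G3) holds on
$\tilde{\mathcal U}$. Now apply Theorem \ref{thm:explicit}.
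\end{proof}

\section{The second Lagrange spectra}

\subsection{Formulas for $k_2$ and $k_2^*$}\label{ss:formulas}

For $\xi>1$ irrational, $a=\lfloor\xi\rfloor$ and $0<\eta<1$, define
\[
g_0=\frac{\xi+\eta}4,\qquad g_1=\frac1{2-\eta}-\frac1{\xi+2}.
\]
If $a\ge2$, define also
\[
g_2=\frac1{1+\eta}+\frac1{\xi-1},\qquad g_3=\frac1{a-1+\eta}+\frac1{\xi-a+1}.
\]
If $a=1$, put $g_2=g_3=g_1$. The next lemma is a form of the formulas of \cite{Mos,CEMV}.

\begin{lemma}\label{lem:formulas}
Let $\Gamma(\alpha)=\limsup_n\max_{1\le i\le3}g_i(\alpha_n,\beta_n)$. Then
\[
\Gamma(\alpha)\le k_2^*(\alpha)\le\max\{\tfrac12,\Gamma(\alpha)\},\qquad
k_2(\alpha)=\limsup_{n\to\infty}\max_{0\le i\le3}g_i(\alpha_n,\beta_n).
\]
\end{lemma}

\begin{proof}
We may take $q>0$ and $n$ large. Put $\xi=\alpha_{n+1}$, $\eta=\beta_{n+1}=q_{n-1}/q_n$ and
$\lambda=\xi+\eta$. Write $(p,q)=u(p_n,q_n)+v(p_{n-1},q_{n-1})$ with $u,v\in\Z$, and let
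$Q=q/q_n=u+v\eta$. From $|q_n\alpha-p_n|=1/(\lambda q_n)$ and
$q_{n-1}\alpha-p_{n-1}=-\xi(q_n\alpha-p_n)$ we get
\[
V:=|q(q\alpha-p)|^{-1}=\frac{\xi+\eta}{(u+v\eta)|u-v\xi|}=\frac{\lambda}{Q\,|Q-v\lambda|}.
\]
The pair $(u,v)=(2,0)$ gives $g_0$ and is allowed for $k_2$. The primitive pair $(2,-1)$
gives $g_1<1$, so it is not a convergent. If $a\ge2$, the primitive pairs $(1,1)$ and
$(a-1,1)$ give $g_2$ and $g_3$, and they are not convergents because $q_n<q<q_{n+1}$. This
proves both lower bounds.

For the upper bounds, choose $n$ with $q_n\le q<q_{n+1}$, so that $1\le Q<a+\eta<\lambda$. If
$uv=0$, then $(p,q)$ is a multiple of a convergent pair. Such pairs are excluded for $k_2^*$,
and those allowed for $k_2$ have $V\le g_0$ at this index or the preceding one. Suppose
$uv\ne0$.
\begin{itemize}
\item If $v\le-2$ or $v\ge3$, then $|Q-v\lambda|>2\lambda$ and $V<\frac12$.
\item If $v=-1$, then $u\ge2$. As $V$ decreases with $Q$, we have $V\le g_1$.
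\item If $v=1$, then $1\le u\le a-1$. As $V=\frac1{u+\eta}+\frac1{\xi-u}$ is convex in $u$, we
have $V\le\max\{g_2,g_3\}$.
\item If $v=2$, then $u\ge1$, so $a\ge2$ and $V<\frac1Q<\frac1{1+\eta}<g_2$.
\end{itemize}
The first case does not affect $k_2$, since
$\limsup_ng_0(\alpha_n,\beta_n)\ge\sqrt5/4>\frac12$.
\end{proof}

\subsection{Continuity of dimension for $L_2$}\label{ss:L2}

For $N\ge2$ let $C(N)=\{[0;a_1,a_2,\dots]:a_j\le N\}$. The set $\Delta_N=C(N)\times C(N)$ is a
horseshoe of
\[
T(x,y)=\Big(\frac1x-a,\ \frac1{a+y}\Big),\qquad a=\lfloor1/x\rfloor .
\]
This map preserves $(1+xy)^{-2}dx\wedge dy$ and shifts the partial quotients. Its unstable
and stable directions are horizontal and vertical, and $\gamma^u_w$ is the composition of the
maps $x\mapsto1/(a+x)$ over the letters $a$ of $w$.

\begin{lemma}\label{lem:G3}
The horseshoe $\Delta_N$ satisfies \textup{(G3)}.
\end{lemma}

\begin{proof}
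Let $b\ne b'$ belong to a block family. The M\"obius maps $\gamma^u_{bb}$ and
$\gamma^u_{b'b'}$ have matrices $U,V\in SL_2(\Z)$ with positive entries. Let $\lambda$ and
$\lambda_n$ be the leading eigenvalues of $U$ and $U^nV$. They are irrational quadratic units,
and the corresponding values of $\kappa$ are $\lambda^{-2}$ and $\lambda_n^{-2}$.

Suppose that every $\log\lambda_n/\log\lambda$ is rational. Then $\lambda_n$ and $\lambda$ have
a common power, which is irrational, so they generate the same field. Hence they are all powers
of its fundamental unit. Write $V=(v_{ij})$ in an eigenbasis of $U$, with the leading
eigenvector first. Then $v_{11}>0$, since $V$ and the left and right leading eigenvectors of
$U$ are positive. Taking traces,
\[
\lambda_n+\lambda_n^{-1}=v_{11}\lambda^n+v_{22}\lambda^{-n}.
\]
So $\lambda_n/\lambda^n$ tends to $v_{11}$ within a discrete subgroup of $(0,\infty)$, and
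equals $v_{11}$ for large $n$. The identity now gives $v_{11}v_{22}=1$, so $v_{12}v_{21}=0$.
Thus the two M\"obius maps share a fixed point. By Galois conjugation they share both. Their
unique positive fixed points are $[0;\overline b]$ and $[0;\overline{b'}]$, which are distinct.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L2}]
Put $f_i(x,y)=g_i(1/x,y)$ and $f=\max_{0\le i\le3}f_i$. Near $\Delta_N$ the integer $a$ is
locally constant, and each $f_i$ is the sum of a nonconstant M\"obius function of $x$ and one of
$y$, without poles. Its partial derivatives never vanish there, so (G1) and (G2) hold. By Lemma
\ref{lem:G3}, Theorem \ref{thm:explicit} applies.

By Lemma \ref{lem:formulas}, $\ell(x,y)=k_2(\alpha)$ whenever $(x,y)\in\Delta_N$ and the
continued fractions of $x$ and $\alpha$ have a common tail. If $k_2(\alpha)<N/4$, the term $g_0$
forces $a_n\le N$ for large $n$. Hence $L_{T,f,\Delta_N}\subset L_2$, and these sets coincide
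below $N/4$. Since $N$ is arbitrary, Theorem \ref{thm:explicit} gives the continuity of $d_2$
and the statement on box dimension.

Clearly $d_2(0)=0$. The map $x\mapsto1/(a+x)$ has derivative of modulus at least $(a+1)^{-2}$ on
$[0,1]$, and $\frac12+\frac13+\frac14>1$. So $HD(C(3))\ge\frac12$ by (H3), and
$HD(\Delta_3)\ge1$. Theorem \ref{thm:explicit} gives $d_2(t)=1$ for $t>\max_{\Delta_3}f$. By
continuity, $d_2$ is onto $[0,1]$.
\end{proof}

\subsection{Discontinuity of $d_2^*$ at $\frac23$}\label{ss:jump}

For an integer $a\ge2$ and a sequence $c=(c_j)_{j\ge1}$ of positive integers, put
\[
S_a(c)=[0;a-1,1,1,c_1,1,1,c_3,\dots]+[0;1,1,1,c_2,1,1,c_4,\dots].
\]
The following lemma is proved in Section \ref{ss:sums}.

\begin{lemma}\label{lem:sums}
For all $a\ge2$ and $b\ge1$, the set $Y(a,b)=\{S_a(c):b\le c_1<c_2<\cdots\}$ has Hausdorff
dimension $1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
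At a partial quotient that is at least $2$,
\[
g_1+g_2>\frac1{2-\eta}+\frac1{1+\eta}\ge\frac43 .
\]
So $k_2^*(\alpha)\ge\frac23$ unless $a_n=1$ for all large $n$. There are only countably many
such $\alpha$, and therefore $d_2^*(\frac23)=0$.

Given $\varepsilon>0$, fix $a\ge2$ with $2/a<\varepsilon$. As $b\to\infty$, the set $Y(a,b)$
shrinks towards the point $\frac23+\frac2{2a-1}$. Fix $b>a$ with
$Y(a,b)\subset(\frac23+\frac1a,\frac23+\frac2a)$. By Lemma \ref{lem:sums}, it suffices to show
that $Y(a,b)\subset L_2^*$. Given $b\le c_1<c_2<\cdots$, let $\alpha=[0;w_1,w_2,\dots]$, where
\[
w_j=(1,1,c_{2j},\dots,1,1,c_2,\ 1,1,a,\ 1,1,c_1,\dots,1,1,c_{2j-1}).
\]
Every third partial quotient of $\alpha$ is at least $a$; call these \emph{large}. Beyond $w_1$
we have the following bounds.
\begin{itemize}
\item At the first $1$ after a large quotient, $\eta<\frac12$, so $g_1<\frac23$.
\item At the second $1$, $\xi<1+\frac1a$, so $g_1<1-\frac a{3a+1}=\frac{2a+1}{3a+1}$.
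\item At a large quotient $e$, we have $\frac12<\eta<\frac{a+1}{2a+1}$ and $\xi>e+\frac12$. So
$g_1<\frac{2a+1}{3a+1}$ and $g_2,g_3<\frac23+\frac2{2e-1}$.
\end{itemize}
Thus $g_1,g_2,g_3$ are less than $\frac23+\frac1a$, except possibly for $g_2$ and $g_3$ at the
occurrences of $a$. Along those occurrences, $(\xi,\eta)$ tends to $(a+\zeta,\eta_*)$, where
\[
\zeta=[0;1,1,c_1,1,1,c_3,\dots],\qquad\eta_*=[0;1,1,c_2,1,1,c_4,\dots].
\]
At this limit, $g_2=S_a(c)$ and $g_2-g_3=\psi(\eta_*)-\psi(\zeta)$, where
$\psi(z)=\frac1{1+z}-\frac1{a-1+z}$ is nonincreasing on $[0,1]$. Since $c_2>c_1$, we have
$\eta_*<\zeta$, so $g_2\ge g_3$. Lemma \ref{lem:formulas} now gives $k_2^*(\alpha)=S_a(c)$.
\end{proof}

\subsection{The Hausdorff dimension of $Y(a,b)$}\label{ss:sums}

\begin{proof}[Proof of Lemma \ref{lem:sums}]
Put $r_{-1}=[0;a-1,1,1]$ and $r_0=[0;1,1,1]$. For $j\ge1$, obtain $r_j$ by appending $c_j,1,1$ to
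the expansion of $r_{j-2}$. Then $s_j=r_{j-1}+r_j$ tends to $S_a(c)$. In this proof $q_j$ denotes
the denominator of $r_j$, and $q_j'<q_j$ that of the preceding convergent of its expansion. The
recurrence for convergents gives
\begin{equation}\label{eq:rec}
q_j=(2c_j+1)q_{j-2}+2q'_{j-2},\qquad s_j-s_{j-1}=\pm\frac2{q_{j-2}\,q_j},
\end{equation}
with a sign that does not depend on $c_j$.

Let $M$ be a large integer and $Q_j=M^{j^2}$ for $j\ge0$. We choose $c_1,c_2,\dots$ in turn,
subject to
\[
Q_j\le q_j\le2Q_j\qquad(j\ge1).
\]
Fix one such $c_1$. For $j\ge2$, the candidates for $q_j$ form an arithmetic progression of
difference $2q_{j-2}\le6Q_{j-2}$ (recall that $q_0=3$). As $Q_j/Q_{j-2}=M^{4j-4}$, there are at
least $M^{4j-5}$ choices of $c_j$. Moreover $c_1\asymp M$ and $c_j\asymp M^{4j-4}$ for $j\ge2$,
with constants depending only on $a$. So $b\le c_1<c_2<\cdots$ if $M$ is large.

To each choice of $c_1,\dots,c_j$ attach the closed interval with centre $s_j$ and radius
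$\frac14Q_j^{-2}$. These intervals are nested, because \eqref{eq:rec} gives
\[
|s_{j+1}-s_j|\le\frac2{Q_{j-1}Q_{j+1}}=\frac2{M^2Q_j^2}.
\]
Two choices of $c_j$ after the same $c_1,\dots,c_{j-1}$, with denominators $q_j\ne\tilde q_j$,
give centres at distance
\[
\frac2{q_{j-2}}\cdot\frac{|q_j-\tilde q_j|}{q_j\tilde q_j}\ge\frac4{q_j\tilde q_j}\ge Q_j^{-2}.
\]
By induction, distinct intervals of generation $j$ are at least $\frac12Q_j^{-2}$ apart.

Dividing mass equally at each stage defines a probability on a compact subset of $Y(a,b)$. An
interval of length $\rho\in[\frac12Q_{j+1}^{-2},\frac12Q_j^{-2})$ meets at most one interval of
generation $j$. Its mass is therefore at most
\[
\prod_{i=2}^jM^{-(4i-5)}=M^{-2j^2+O(j)}=\rho^{\,1-O(1/j)}.
\]
The mass distribution principle gives $HD(Y(a,b))=1$.
\end{proof}

\end{document}
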